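\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{Newton Polytopes of Polynomials\\ with the Half-Plane Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial has the half-plane property if it has no zero with all variables
in the open right half-plane. Choe, Oxley, Sokal and Wagner showed that the
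support of a homogeneous polynomial with this property is the set of bases of
a polymatroid. The converse fails for the Fano matroid. We prove that the
converse holds for every $n$-element polymatroid whose submodular inequalities
for crossing pairs hold with margin $C_n=O(n^6\log n)$, and for every simple
base polytope whose edges have length at least $C_n$. Hence every polymatroid
lies within a bounded distance of one that comes from such a polynomial, and
matroids with the weak half-plane property obey no linear rank inequality
beyond those obeyed by all matroids. We prove a similar converse to
Br\"and\'en's theorem on non-homogeneous polynomials. We also find a new
necessary condition on the support that is invariant under dilation. It shows
that no multiple of the binary matroid $S_8$ comes from a polynomial with the
half-plane property, so that the word ``simple'' cannot be omitted above.
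The positive results rest on a local criterion for the half-plane property,
which involves only four consecutive exponents in each variable.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Take positive semidefinite Hermitian matrices $A_1,\ldots,A_n$ with positive
definite sum, and form the polynomial
\[
   P(z)\;=\;\det(z_1A_1+\cdots+z_nA_n).
\]
When every $z_i$ has positive real part, the matrix has positive definite
Hermitian part, so $P(z)\neq0$. Thus $P$ has the \emph{half-plane property}.
The total degree of $P$ in the variables indexed by a set $S$ is the dimension
of the sum of the corresponding column spaces. These degrees therefore satisfy
all the inequalities that hold for subspace arrangements: submodularity,
Ingleton's inequality \cite{Ingleton}, and many others. How much of this
structure is forced by the half-plane property alone?

To discuss this we need some terminology. Let $E=\{1,\ldots,n\}$, and write
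$x(S)=\sum_{i\in S}x_i$ for $x\in\R^n$. The \emph{support} of a polynomial is
its set of exponent vectors, and its \emph{Newton polytope} is the convex hull
of the support. Put
\[
   r_P(S)\;=\;\max\{\alpha(S):\alpha\in\supp P\}.
\]
A \emph{polymatroid} is a nondecreasing submodular function $r:2^E\to\N$ with
$r(\emptyset)=0$. Its \emph{base polytope} is
\[
   Q(r)\;=\;\{x\in\R^n:\ x(E)=r(E),\ \ x(S)\le r(S)\text{ for all }S\}.
\]
The base polytopes are exactly the lattice polytopes in $\R^n_{\ge0}$ whose
edges are all parallel to vectors $e_i-e_j$, and $r(S)$ is the maximum of
$x(S)$ on $Q(r)$; see \cite{Fujishige}. Our starting point is the main theorem
of Choe, Oxley, Sokal and Wagner.

\begin{theorem}[{\cite[Theorems 7.1 and 7.2]{COSW}}]\label{thm:cosw}
Let $P\not\equiv0$ be homogeneous with the half-plane property. Then $r_P$ is
a polymatroid and $\supp P=Q(r_P)\cap\Z^n$. In particular, if $P$ is
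multiaffine then its support is the set of bases of a matroid.
\end{theorem}

\noindent
(It is stated in \cite{COSW} as an exchange axiom. For the equivalence of the
two forms, see \cite[Chapter 4]{Murota}.) A polymatroid that arises as $r_P$
in this way has the \emph{weak half-plane property}; such polymatroids are
also called hyperbolic. Problem 13.6 of \cite{COSW} asks for a
characterization of the possible supports.

Theorem~\ref{thm:cosw} has since been strengthened several times. Br\"and\'en
\cite{Branden07} removed the hypothesis of homogeneity, showing that the
support is always a jump system. Valuated and quantitative forms of the
exchange axiom were proved in \cite{Branden10,ALOVV,BHKL,Chin}. For the larger
class of Lorentzian polynomials, Br\"and\'en and Huh \cite{BH} proved that
every polymatroid occurs.

For the half-plane property itself, much less is known about the converse.
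The Fano matroid does not have the weak half-plane property \cite{Branden07},
and neither does any non-regular binary matroid \cite{BG}; see \cite{KS} for a
further example. In the other direction, Wagner and Wei \cite{WW} showed that
the V\'amos matroid has the half-plane property. So Ingleton's inequality can
fail, a fact that Br\"and\'en \cite{Branden11} used to obstruct determinantal
representations. The closest work to ours is that of Amini and Br\"and\'en
\cite{AB}, who obtained further non-representable examples from Jordan
algebras and from an infinite family of V\'amos-like matroids. These results
concern special families, and they leave two basic questions open.

\begin{question}\label{q:linear}
Does the half-plane property force any linear inequality on $r_P$ that does
not hold for all polymatroids?
\end{question}

\begin{question}\label{q:multiple}
Does every polymatroid have a positive multiple with the weak half-plane
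property?
\end{question}

We shall show that the answer to both is no. Throughout the paper,
\[
   C_n\;=\;\bigl\lceil\,20\,(3n)^6\log(3n)\,\bigr\rceil .
\]
Two sets $S,T\subseteq E$ \emph{cross} if $S\cap T$, $S\setminus T$,
$T\setminus S$ and $E\setminus(S\cup T)$ are all nonempty. Our first result is
a converse to Theorem~\ref{thm:cosw} for all polymatroids that are not too
close to the boundary of the submodular cone.

\begin{theorem}\label{thm:gap}
Let $r$ be a polymatroid on $E$ such that
\[
   r(S)+r(T)-r(S\cap T)-r(S\cup T)\;\ge\;C_n
   \qquad\text{whenever $S$ and $T$ cross.}
\]
Then $r$ has the weak half-plane property.
\end{theorem}

Let $\psi(S)$ be the number of two-element subsets of $E$ that meet $S$. This
is a polymatroid, and
$\psi(S)+\psi(T)-\psi(S\cap T)-\psi(S\cup T)=|S\setminus T|\,|T\setminus S|$.
So one fixed correction repairs every polymatroid at once:

\begin{corollary}\label{cor:linear}
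\begin{itemize}
\item[(a)] For every polymatroid $r$ on $E$, the polymatroid $r+C_n\psi$ has
the weak half-plane property.
\item[(b)] Suppose that an inequality
$\sum_{S\subseteq E}\gamma_S\rk_M\bigl(\bigcup_{i\in S}X_i\bigr)\ge0$ holds for
all matroids $M$ with the weak half-plane property and all subsets
$X_1,\ldots,X_n$ of the ground set. Then $\sum_S\gamma_S\,r(S)\ge0$ for every
polymatroid $r$ on $E$.
\end{itemize}
\end{corollary}

For simple polytopes with long edges, Theorem~\ref{thm:cosw} becomes an
equivalence. The \emph{length} of an edge of a lattice polytope will always
mean its lattice length.

\begin{theorem}\label{thm:simple}
Let $Q\subset\R^n_{\ge0}$ be a simple lattice polytope that lies in a
hyperplane $x(E)=d$ and whose edges all have length at least $C_n$. Then the
following are equivalent:
\begin{itemize}
\item[(a)] $Q\cap\Z^n$ is the support of a polynomial with the half-plane
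property.
\item[(b)] $Q$ is the Newton polytope of a polynomial with the half-plane
property.
\item[(c)] Every edge of $Q$ is parallel to some $e_i-e_j$.
\end{itemize}
\end{theorem}

The method does not depend on homogeneity. By \cite{Branden07} and
\cite{BC}, the Newton polytope of any polynomial with the half-plane property
is bisubmodular, which means that its edges are parallel to vectors $e_i$ or
$e_i\pm e_j$ (see \cite{ACEP}). Let $Z$ be the zonotope
\[
   Z\;=\;\sum_i\,[0,e_i]\;+\;\sum_{i<j}\bigl([0,e_i+e_j]+[e_i,e_j]\bigr).
\]

\begin{theorem}\label{thm:typeB}
Let $Q_0\subset\R^n_{\ge0}$ be a lattice polytope whose edges are all parallel
to vectors $e_i$ or $e_i\pm e_j$. Then the lattice points of $Q_0+C_nZ$ form
the support of a polynomial with the half-plane property.
\end{theorem}

Applying these results to $mr$ or $mQ_0$ with $m$ large, we see that every
polytope allowed by the known support theorems is a limit of rescaled Newton
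polytopes. One would then expect a positive answer to
Question~\ref{q:multiple}. However, there is a further necessary condition
(Theorem~\ref{thm:quadratic}), which no dilation can remove. It yields:

\begin{theorem}\label{thm:S8}
Let $r$ be the rank function of the eight-element binary matroid $S_8$. There
is no integer $m\ge1$ for which $mr$ has the weak half-plane property.
\end{theorem}

So Theorem~\ref{thm:simple} is false for non-simple polytopes, however long
their edges, and the margin in Theorem~\ref{thm:gap} cannot be replaced by a
dilation. We do not obtain a characterization of all supports, and we make no
claim that the size of $C_n$ is optimal.

The polynomials that we construct are explicit. The coefficient of $z^\alpha$
is a Gaussian in $\alpha$ times one factor for each facet, and that factor
equals $1$ unless $\alpha$ is near the facet. Near any given point, only
facets with nested or disjoint normals are felt. In Section~\ref{sec:local} we
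show that the Gaussian makes the half-plane property a local matter, and in
Section~\ref{sec:laminar} we solve the local problem. The two are combined in
Section~\ref{sec:sufficient}. Section~\ref{sec:necessary} contains the new
necessary condition and is independent of
Sections~\ref{sec:local}--\ref{sec:sufficient}. Known facts are collected in
Section~\ref{sec:basic}, and open questions in Section~\ref{sec:open}.

\section{Basic facts on the half-plane property}\label{sec:basic}

Let $H=\{z\in\C:\re z>0\}$. As in \cite{COSW}, a polynomial in $n$ variables
has the half-plane property if it is either nonvanishing on $H^n$ or
identically zero. We write $e_k(\cdot)$ for the elementary symmetric
polynomials, and we count the zero polynomial as real-rooted. The following
known facts will be used.

\begin{itemize}
\item[(F1)] The half-plane property is preserved by products, by identifying
variables, by differentiating, by setting a variable to $0$, by extracting the
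coefficient of a monomial in some of the variables, and by substituting
$1/z_i$ for $z_i$ and clearing denominators \cite[Sections 2 and 4]{COSW}.

\item[(F2)] (Grace--Walsh--Szeg\H{o}; see \cite[Section 2.5]{COSW}.) If
$\sum_{k=0}^N\binom Nk G_k(w)s^k$ has the half-plane property, then so does
its polarization $\sum_k G_k(w)\,e_k(s_1,\ldots,s_N)$.

\item[(F3)] (Fettweis--Basu; see \cite[Theorem 3.4]{COSW}.) If
$\sum_kG_k(w)s^k$ has the half-plane property and $G_k,G_{k+1}\not\equiv0$,
then $G_{k+1}/G_k$ and its reciprocal have nonnegative real part when all the
variables lie in $H$.

\item[(F4)] A homogeneous polynomial with the half-plane property is a
constant multiple of one with nonnegative coefficients
\cite[Theorem 6.1]{COSW}. If a polynomial with nonnegative coefficients has no
zero with all variables in the open \emph{upper} half-plane, then the same is
true of its homogenization \cite[Theorem 4.5]{BBL}; by rotation, the
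homogenization then has the half-plane property.

\item[(F5)] (Mal\'o, Schur, Szeg\H{o}; see \cite{CC}.) Let $\sum a_kx^k$ and
$\sum b_kx^k$ be real-rooted real polynomials with all $b_k\ge0$. Then
$\sum a_kb_kx^k$ is real-rooted. If both have degree at most $N$, then
$\sum a_kb_k\binom Nk^{-1}x^k$ is real-rooted too.
\end{itemize}

We shall also need a special case of the symbol criterion of Borcea and
Br\"and\'en \cite{BB}, which we prove for completeness.

\begin{lemma}\label{lem:symbol}
Let $F(z,y)=\sum_{k=0}^NF_k(z)y^{N-k}\not\equiv0$ be homogeneous of degree $N$
with the half-plane property. Let $k_0$ and $k_1$ be the least and greatest
$k$ with $F_k\not\equiv0$.
\begin{itemize}
\item[(a)] If all entries of $z$ lie in $H$, then $F_{k_0}(z)\ne0$, and there
is $\rho\in H^{k_1-k_0}$ with $F_k(z)=F_{k_0}(z)\,e_{k-k_0}(\rho)$ for all $k$.
\item[(b)] If $\sum_k\binom NkG_k(w)s^k$ has the half-plane property, then so
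does $\sum_kF_k(z)G_k(w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (F1), $F_{k_0}(z)$ and $F_{k_1}(z)$ are nonzero. If $y\neq0$ and
$\re y\ge0$, then a small rotation moves $y$ and all entries of $z$ into $H$,
so $F(z,y)\ne0$ by homogeneity. Hence
$F(z,y)=F_{k_0}(z)\,y^{N-k_1}\prod_i(y+\rho_i)$ with all $\rho_i\in H$.

(b) Polarize in $s$, take the coefficient of $s_1\cdots s_{k_0}$, and set
$s_i=0$ for $i>k_1$. This shows that
$\sum_kG_k(w)\,e_{k-k_0}(s_{k_0+1},\ldots,s_{k_1})$ has the half-plane
property. If it is identically zero, then so is $\sum_kF_kG_k$. Otherwise,
evaluate it at the point $\rho$ of part (a).
\end{proof}

\section{A local criterion}\label{sec:local}

A \emph{box} is a product of intervals with integer or infinite endpoints.
Call a finite set $J\subset\N^n$ \emph{gap-free} if, for every box $X$ and
every $i$, the set $\{\alpha_i:\alpha\in J\cap X\}$ consists of consecutive
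integers. Given $c:\Z^n\to\R$ and $a\in\Z^n$, define the \emph{window}
\begin{equation}\label{eq:window}
   W_a(z)\;=\;\sum_{\beta\in\{0,1,2,3\}^n}c(a+\beta)
   \prod_{i=1}^n\binom3{\beta_i}z_i^{\beta_i}.
\end{equation}

\begin{theorem}\label{thm:local}
Let $c:\Z^n\to\R_{\ge0}$ have finite gap-free support in $\N^n$. If every
window $W_a$ has the half-plane property, then so does
\[
   \sum_\alpha 16^{-(\alpha_1^2+\cdots+\alpha_n^2)}\,c(\alpha)\,z^\alpha .
\]
\end{theorem}

This is a multivariate relative of Hutchinson's theorem \cite{Hutchinson} that
a positive sequence with $a_k^2\ge4a_{k-1}a_{k+1}$ has a real-rooted generating
polynomial. Local criteria were given in \cite{KV} for real univariate Hurwitz
polynomials, and by Speyer \cite{Speyer} and Br\"and\'en \cite{Branden10} for
ternary forms. To treat any number of variables, we need a univariate
statement for \emph{complex} coefficients.

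\begin{lemma}\label{lem:univariate}
Let $0\le k_0\le k_1$, and let $(a_k)_{k\in\Z}$ be complex numbers that are
nonzero exactly for $k_0\le k\le k_1$. Suppose that
$D_k=\re(a_k\overline{a_{k+1}})$ is positive for $k_0\le k<k_1$, and that
$a_k+3a_{k+1}z+3a_{k+2}z^2+a_{k+3}z^3$ has the half-plane property for every
$k\in\Z$. Then $\sum_k16^{-k^2}a_kz^k$ has no zero in $H$.
\end{lemma}

\begin{proof}
We may assume $k_0<k_1$. Pass to the upper half-plane by putting $z=-\ii w$
and $c_k=(-\ii)^ka_k$. Let $\omega_{jk}=\im(c_j\overline{c_k})$, so that
$\omega_{k,k+1}=D_k$. For real numbers $t_k$, the polynomial
$g(w)=\sum_kt_kc_kw^k$ satisfies Hermite's identity
\begin{equation}\label{eq:hermite}
   |g(w)|^2-|g(\overline w)|^2\;=\;
   4\sum_{j<k}t_jt_k\,\omega_{jk}\,\rho^{j+k}\sin\bigl((k-j)\theta\bigr),
   \qquad w=\rho e^{\ii\theta}.
\end{equation}
If $g$ has no zeros in the upper half-plane, the left side is nonnegative for
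$\im w>0$. Dividing by $\im w$ and letting $w$ tend to a real number $x$, we
get
\begin{equation}\label{eq:wronskian}
   \sum_{j<k}(k-j)\,t_jt_k\,\omega_{jk}\,x^{j+k-1}\;\ge\;0 .
\end{equation}

\emph{Step 1: nearby indices.} Differentiating the cubics in the hypothesis
shows that each $a_k+2a_{k+1}z+a_{k+2}z^2$ has the half-plane property. For
this quadratic, \eqref{eq:wronskian} reads
$D_k+\omega_{k,k+2}x+D_{k+1}x^2\ge0$. Hence
\begin{equation}\label{eq:two}
   |\omega_{k,k+2}|\;\le\;2\sqrt{D_kD_{k+1}} .
\end{equation}
For the cubic, the even part of \eqref{eq:wronskian} gives
$D_k+(\omega_{k,k+3}+3D_{k+1})x^2+D_{k+2}x^4\ge0$. Hence
$-\omega_{k,k+3}\le3D_{k+1}+2\sqrt{D_kD_{k+2}}$.

The $\omega_{jk}$ are $2\times2$ determinants of vectors in $\R^2$, so they
satisfy the three-term Pl\"ucker relations. In particular,
\[
   D_kD_{k+2}\;=\;\omega_{k,k+2}\,\omega_{k+1,k+3}-\omega_{k,k+3}D_{k+1}
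   \;\le\;6D_{k+1}\sqrt{D_kD_{k+2}}+3D_{k+1}^2 ,
\]
and it follows that
\begin{equation}\label{eq:three}
   \sqrt{D_kD_{k+2}}\;\le\;7D_{k+1}.
\end{equation}

\emph{Step 2: distant indices.} For $k_0\le j<k\le k_1$, put
$\tau_{jk}=|\omega_{jk}|/\sqrt{D_jD_{k-1}}$. Then $\tau_{j,j+1}=1$ and
$\tau_{j,j+2}\le2$. For $k\ge j+3$, the Pl\"ucker relation
\[
   \omega_{jk}D_{k-2}\;=\;\omega_{j,k-1}\,\omega_{k-2,k}-\omega_{j,k-2}D_{k-1}
\]
together with \eqref{eq:two} and \eqref{eq:three} gives
$\tau_{jk}\le2\tau_{j,k-1}+7\tau_{j,k-2}$. By induction,
$\tau_{jk}\le4^{k-j-1}$.

\emph{Step 3: diagonal dominance.} Take $t_k=16^{-k^2}$, $\rho>0$ and
$0<\theta<\pi$ in \eqref{eq:hermite}, and put $T_k=t_kt_{k+1}D_k\rho^{2k+1}$.
By Step 2,
\[
   t_jt_{j+d}\,|\omega_{j,j+d}|\,\rho^{2j+d}
   \;\le\;4^{d-1}\,16^{1-d}\sqrt{T_jT_{j+d-1}}
   \;\le\;4^{1-d}\,\frac{T_j+T_{j+d-1}}2 .
\]
Since $|\sin d\theta|\le d\sin\theta$ and $\sum_{d\ge2}d\,4^{1-d}=7/9$, the
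right side of \eqref{eq:hermite} is at least
$\frac89\sin\theta\sum_kT_k>0$. Therefore $g(w)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
For $0\le j\le n$ and $a\in\Z^n$, let
\[
   P_{j,a}(z)\;=\;\sum_\alpha c(\alpha)
   \prod_{i\le j}16^{-\alpha_i^2}z_i^{\alpha_i}\,
   \prod_{i>j}\binom3{\alpha_i-a_i}z_i^{\alpha_i-a_i},
\]
where $\binom3l=0$ unless $0\le l\le3$. Thus $P_{0,a}=W_a$, while $P_{n,a}$ is
the polynomial in the theorem. We show by induction on $j$ that every
$P_{j,a}$ has the half-plane property.

Write $P_{j,a}=\sum_k16^{-k^2}A_kz_j^k$, where the $A_k$ are polynomials with
nonnegative coefficients in the other variables. For every $k\in\Z$, the
polynomial $\sum_l\binom3lA_{k+l}z_j^l$ is of the form $P_{j-1,a'}$, and so has
the half-plane property. By (F1), so does each $A_k$. Because the support is
gap-free, the indices $k$ with $A_k\not\equiv0$ are consecutive. If $k$ and
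$k+1$ are two of them, then $\re(A_k/A_{k+1})\ge0$ on $H^{n-1}$ by (F3). This
real part is positive at $(1,\ldots,1)$, and hence everywhere on $H^{n-1}$ by
the minimum principle. So, unless $P_{j,a}\equiv0$,
Lemma~\ref{lem:univariate} applies to the values of the $A_k$ at any point of
$H^{n-1}$.
\end{proof}

\section{Laminar weights}\label{sec:laminar}

Fix an integer $N\ge3$, and put
\[
   \Delta=\frac1{3N^5},\qquad q=e^{-2\Delta},\qquad
   p=\lceil\,9N^6\log N\,\rceil .
\]
Define the \emph{taper} $\lambda:\Z\to[0,1]$ by
\begin{equation}\label{eq:taper}
   \lambda(\sigma)\;=\;
   \begin{cases}
      0 & \text{if }\sigma<0,\\[1mm]
      \prod_{j\ge1}(1-q^{\sigma+j}) & \text{if }0\le\sigma<p,\\[1mm]
      1 & \text{if }\sigma\ge p.
   \end{cases}
\end{equation}
A family of sets is \emph{laminar} if any two members are disjoint or nested.
The goal of this section is the following result.

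\begin{proposition}\label{prop:laminar}
Let $V$ be a set with $N$ elements, and let $S_1,\ldots,S_M$ be a laminar
family of nonempty subsets of $V$, with repetitions allowed and $M\le2N$. For
any integers $\sigma_j$ and signs $\epsilon_j=\pm1$, the polynomial
\[
   F(z)\;=\;\sum_{B\subseteq V}\ \prod_{j=1}^M
   \lambda\bigl(\sigma_j+\epsilon_j|B\cap S_j|\bigr)\ \prod_{e\in B}z_e
\]
has the half-plane property.
\end{proposition}

The difficulty is that $\lambda$ must become exactly constant. As a result,
reweighting by $\lambda$ need not preserve the half-plane property. We shall
see that it does so when accompanied by a small Gaussian factor, and that these
factors can be accumulated and then removed at the end.

\subsection{Gaussian multipliers}

Call a nonnegative sequence $m(0),\ldots,m(N)$ a \emph{multiplier} if
$\sum_k\binom Nkm(k)x^k$ is real-rooted. This property is unaffected by
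reversing the sequence, or by multiplying it by a positive geometric sequence.
Let
\[
   h_t(x)\;=\;\sum_{k=0}^N\binom Nke^{-tk^2}x^k .
\]
It is classical that $h_t$ is real-rooted for $t\ge0$. We need to know that its
zeros are well separated. The proof uses the motion of zeros under the backward
heat flow, as in \cite{CSV}.

\begin{lemma}\label{lem:mesh}
For $t>0$, the zeros of $h_t$ are $-e^{u_1},\ldots,-e^{u_N}$, where the $u_i$
are real and $u_{i+1}-u_i\ge4\sqrt{t/N}$.
\end{lemma}

\begin{proof}
Let $f(x)=\sum_kf_kx^k$ be a real polynomial of degree $N$ with distinct
negative zeros, and put
\[
   G(u,t)\;=\;\sum_k(-1)^kf_k\,e^{-t(k-N/2)^2}e^{(k-N/2)u}.
\]
Then $\partial_tG=-\partial_u^2G$. As long as $G(\cdot,t)$ has $N$ distinct real
zeros $u_1<\cdots<u_N$, it is a constant multiple of
$\prod_i\sinh((u-u_i)/2)$. Hence
\[
   \frac{du_i}{dt}\;=\;\sum_{j\ne i}\phi(u_i-u_j),\qquad\phi(v)=\coth(v/2).
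\]
Let $g(t)$ be the smallest gap, and suppose that $g=u_{i+1}-u_i$ at time $t$.
Since $\phi$ is convex on $(0,\infty)$, the function
$\chi(v)=\phi(v)-\phi(v+g)$ is decreasing there. So
\begin{align*}
   \frac d{dt}(u_{i+1}-u_i)
   &\;=\;2\phi(g)-\sum_{j<i}\chi(u_i-u_j)-\sum_{j>i+1}\chi(u_j-u_{i+1})\\
   &\;\ge\;2\phi(g)-\sum_{l=1}^{i-1}\chi(lg)-\sum_{l=1}^{N-i-1}\chi(lg)
   \;=\;\phi(ig)+\phi\bigl((N-i)g\bigr).
\end{align*}
As $\phi(v)\ge2/v$, the last expression is at least $8/(Ng)$. Thus the locally
Lipschitz function $g^2$ has derivative at least $16/N$ almost everywhere. The
zeros therefore never collide, and they cannot escape to infinity because the
two extreme coefficients stay nonzero. So $g(t)^2\ge16t/N$ for all $t>0$. Now
let $f$ tend to $(1+x)^N$. In the limit, $e^{Nu/2}G(u,t)$ is a constant multiple
of $h_t(-e^{u+tN})$.
\end{proof}

In particular $e^{-tk^2}$ is a multiplier for every $t\ge0$. For $t=\Delta$,
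the gaps in Lemma~\ref{lem:mesh} are at least
\[
   \mu\;=\;4\sqrt{\Delta/N}\;=\;\frac4{\sqrt3\,N^3}.
\]

\begin{lemma}\label{lem:taper}
For every integer $\sigma$, the sequences $e^{-\Delta k^2}\lambda(\sigma+k)$
and $e^{-\Delta k^2}\lambda(\sigma-k)$ are multipliers.
\end{lemma}

\begin{proof}
By reversal, it is enough to treat the first. It vanishes if $\sigma<-N$, so
assume $\sigma\ge-N$.

\emph{Case 1: $\sigma+N<p$.} By Euler's identity, the coefficient of $x^l$ in
$\prod_{j\ge0}(1+q^jx)$ is
\[
   a_l\;=\;\frac{q^{l(l-1)/2}}{(1-q)\cdots(1-q^l)}\qquad(l\ge0).
\]
Put $a_l=0$ for $l<0$. For $0\le k\le N$, the sequence $a_{\sigma+k}$ differs
from $e^{-\Delta k^2}\lambda(\sigma+k)$ by a positive geometric factor. Apply
the first assertion of (F5) to $x^{\sigma+N}(1+x)^N$ and
$x^N\prod_{j=0}^L(1+q^jx)$, and let $L\to\infty$. This shows that
$\sum_k\binom Nka_{\sigma+k}x^k$ is real-rooted.

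\emph{Case 2: $\sigma\ge p-N$.} Here
\[
   0\;\le\;1-\lambda(\sigma+k)\;\le\;\sum_{j\ge1}q^{p-N+j}
   \;\le\;\frac{e^{-2\Delta(p-N)}}{2\Delta}
   \;\le\;5N^{5-6N}\;<\;(2N^3)^{-N}.
\]
Let $-e^{u_i}$ be the zeros of $h_\Delta$. If $|u-u_i|\ge\mu/2$ for all $i$,
then
\[
   \frac{|h_\Delta(-e^u)|}{h_\Delta(e^u)}\;=\;\prod_i\tanh\frac{|u-u_i|}2
   \;\ge\;\tanh^N(\mu/4)\;\ge\;(2N^3)^{-N}.
\]
So $\sum_k\binom Nke^{-\Delta k^2}\lambda(\sigma+k)x^k$ has the same sign as
$h_\Delta(x)$ at each such point $x=-e^u$. By Lemma~\ref{lem:mesh}, there are
$N+1$ such points at which the signs alternate.
\end{proof}

The next lemma will allow us to merge two disjoint sets of variables.

\begin{lemma}\label{lem:twoblock}
If $0<\gamma\le6N\Delta$, then
\[
   \sum_{k,l=0}^N\binom Nk\binom Nl\,
   e^{-\Delta k^2-\Delta l^2-\gamma kl}\,s^kx^ly^{2N-k-l}
\]
has the half-plane property.
\end{lemma}

\begin{proof}
Let $K(s,x)$ be the value at $y=1$. By (F4), it suffices to show that
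$K(s,x)\ne0$ when $\im s>0$ and $\im x>0$. Since $\gamma\le2N^{-4}$, we have
$\mu>N\gamma$. Writing $h_\Delta(s)=\prod_i(1+se^{-u_i})$, we get
\[
   K(s,x)\;=\;\sum_l\binom Nl\,m_1(l)\cdots m_N(l)\,x^l,\qquad
   m_i(l)=e^{-\Delta l^2/N}\bigl(1+se^{-u_i-\gamma l}\bigr).
\]

Suppose first that $s$ is real. Then
\[
   \sum_l\binom Nlm_i(l)x^l\;=\;
   h_{\Delta/N}(x)+se^{-u_i}\,h_{\Delta/N}(e^{-\gamma}x).
\]
The gaps in Lemma~\ref{lem:mesh} for $h_{\Delta/N}$ are at least
$\mu/\sqrt N>\gamma$. So the zeros of $h_{\Delta/N}(x)$ and
$h_{\Delta/N}(e^{-\gamma}x)$ interlace, and the displayed polynomial is
real-rooted. Moreover, since $\mu>N\gamma$, there is at most one $i$ for which
$m_i$ has a zero in the real interval $[0,N]$, and that zero is unique. Each
of the other $m_i$ is a multiplier up to sign. By the second assertion of
(F5), $K(s,\cdot)$ is real-rooted, and it is not identically zero.

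As $K$ is symmetric, it follows that $K(s,x)\ne0$ when $\im s>0$ and $x$ is
real. The coefficient of $x^N$ is a positive multiple of
$h_\Delta(se^{-\gamma N})$, which is nonzero for $\im s>0$. Hence the number
of zeros of $K(s,\cdot)$ in the upper half-plane is the same for all $s$ with
$\im s>0$. To compute it, note that
\[
   K(s,x)\;=\;h_\Delta(x)+Ne^{-\Delta}s\,h_\Delta(e^{-\gamma}x)+O(s^2).
\]
So the zero near $x_i=-e^{u_i}$ is
\[
   x_i-Ne^{-\Delta}\,\frac{h_\Delta(e^{-\gamma}x_i)}{h_\Delta'(x_i)}\,s+O(s^2).
\]
The fraction is positive, because $h_\Delta$ has no zero in the interval
$(x_i,e^{-\gamma}x_i]$. Thus for $s=\ii\epsilon$ with $\epsilon>0$ small, all
$N$ zeros lie in the lower half-plane.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:laminar}}

Let $G$ be a multiaffine polynomial in some of the variables $z_e$, and let
$G_k$ be its homogeneous part of degree $k$. Say that $G$ has \emph{defect at
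most $\kappa$} if
\[
   \sum_{k=0}^Ne^{-\kappa k^2}G_k(z)\,y^{N-k}
\]
has the half-plane property. We make four observations.

\begin{itemize}
\item[(i)] The polynomial $1+z_e$ has defect at most $0$.

\item[(ii)] If $G$ has defect at most $\kappa$, then it has defect at most
$\kappa'$ for all $\kappa'\ge\kappa$, and each polynomial
$\sum_k\lambda(\sigma\pm k)G_k$ has defect at most $\kappa+\Delta$.

Indeed, if $m$ is a multiplier, then $\sum_k\binom Nkm(k)s^ky^{N-k}$ is zero
or a product of linear forms with nonnegative coefficients, so it has the
half-plane property. Now use Lemma~\ref{lem:symbol}(b) with the multipliers
provided by Lemmas~\ref{lem:mesh} and \ref{lem:taper}.

\item[(iii)] Let $G$ and $G'$ involve disjoint sets of variables and have
defect at most $\kappa$, where $0\le\kappa\le(3N-1)\Delta$. Then $GG'$ has
defect at most $\kappa+\Delta$.

To see this, put $\gamma=2(\kappa+\Delta)$, so that
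\[
   (\kappa+\Delta)(k+l)^2\;=\;\kappa k^2+\kappa l^2
   +(\Delta k^2+\Delta l^2+\gamma kl).
\]
Apply Lemma~\ref{lem:symbol}(b) to the polynomial of
Lemma~\ref{lem:twoblock}, first in $s$ and then in $x$. It shows that
$\sum_{k,l}e^{-(\kappa+\Delta)(k+l)^2}G_kG'_l\,y^{2N-k-l}$ has the half-plane
property. Only terms with $k+l\le N$ occur, so we may divide by $y^N$.

\item[(iv)] If $G$ has defect at most $\kappa=N^{-4}$, then $G$ has the
half-plane property.

For this, assume $G\not\equiv0$ and fix $z$ with all entries in $H$. By
Lemma~\ref{lem:symbol}(a),
\[
   \Phi(\xi)\;=\;\sum_ke^{-\kappa k^2}G_k(z)e^{k\xi}
   \;=\;c\,e^{k_0\xi}\prod_{i=1}^{k_1-k_0}(1+\rho_ie^\xi)
\]
with $c\ne0$ and $\rho_i\in H$. For real $\xi$ we have
$|\rho_ie^\xi|\le|1+\rho_ie^\xi|$, and so $|\Phi'/\Phi|\le N$. Hence
\[
   \Bigl|\frac{\Phi(\xi)}{\Phi(0)}-1\Bigr|\;\le\;e^{N|\xi|}-1
   \;\le\;2\cosh(N\xi)-2+N|\xi| .
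\]
Let $\xi$ be a centered Gaussian of variance $2\kappa$. Then
$\mathbb E\,\Phi(\xi)=G(z)$. Since $\kappa N^2\le1/9$,
\[
   \Bigl|\frac{G(z)}{\Phi(0)}-1\Bigr|\;\le\;2(e^{1/9}-1)+\frac{\sqrt2}3\;<\;1 .
\]
Thus $G(z)\ne0$.
\end{itemize}

Because the family is laminar, $F$ can be built from the polynomials $1+z_e$
by working upward through the sets $S_j$. This takes $N-1$ products as in
(iii) and $M$ reweightings as in (ii), hence fewer than $3N$ operations in
all. By induction, a polynomial built with $l$ of these operations has defect
at most $l\Delta$. So $F$ has defect at most $3N\Delta=N^{-4}$, and (iv)
completes the proof. \qed

\section{Sufficient condition: Separated facets}\label{sec:sufficient}

\subsection{The general construction}

A \emph{signed set} is a nonzero vector $w\in\{0,1,-1\}^n$, and
$\underline w\subseteq E$ denotes its support. Two signed sets are
\emph{compatible} if their supports are disjoint, or if one support contains
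the other and the two vectors agree up to an overall sign on the smaller one.

The supports of a pairwise compatible family are laminar. Moreover, there is a
vector $\epsilon\in\{1,-1\}^n$ such that each member agrees with $\epsilon$ or
with $-\epsilon$ on its support: on each maximal support, let $\epsilon$ agree
with one member having that support. A laminar family has at most $2n-1$
distinct nonempty sets, so a pairwise compatible family has at most $4n-2$
members.

From now on, $\lambda$ is the taper \eqref{eq:taper} with $N=3n$.

\begin{theorem}\label{thm:general}
Let $\mathcal W$ be a collection of signed sets. For $w\in\mathcal W$, let
$b_w$ be an integer and put $s_w(x)=b_w-\langle w,x\rangle$. Suppose that
\[
   Q\;=\;\{x\in\R^n:\ s_w(x)\ge0\text{ for all }w\in\mathcal W\}
\]
is nonempty, bounded and contained in $\R^n_{\ge0}$, and that
\begin{equation}\label{eq:separated}
   s_w+s_{w'}\;\ge\;C_n\ \text{ on }Q
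   \qquad\text{whenever $w,w'\in\mathcal W$ are not compatible.}
\end{equation}
Then $Q$ is a lattice polytope, and
\[
   P_Q(z)\;=\;\sum_{\alpha\in Q\cap\Z^n}16^{-(\alpha_1^2+\cdots+\alpha_n^2)}
   \prod_{w\in\mathcal W}\lambda\bigl(s_w(\alpha)\bigr)\;z^\alpha
\]
has the half-plane property and has support $Q\cap\Z^n$.
\end{theorem}

\begin{proof}
Let $c(\alpha)=\prod_w\lambda(s_w(\alpha))$. This function on $\Z^n$ is
positive on $Q$ and zero elsewhere. We check the hypotheses of
Theorem~\ref{thm:local}.

\emph{The support is gap-free.} Let $X$ be a box and let $x$ be a vertex of
$Q\cap X$. By \eqref{eq:separated}, the vectors $w$ with $s_w(x)=0$ are
pairwise compatible. The normals $\pm e_i$ of the box are compatible with
every signed set. So $x$ is the unique solution of a system of equations
$\sum_{i\in S}\epsilon_ix_i=b'_S$, where $S$ runs over a laminar family and the
$b'_S$ are integers. Subtract from each equation those for its maximal proper
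subsets. The new equations involve disjoint sets of variables, so by
uniqueness each variable is alone in one of them. Thus $x\in\Z^n$.

This shows that $Q$ is a lattice polytope, and that $Q\cap X$ contains a
lattice point whenever it is nonempty. If an integer $k$ lies between two
values of $x_i$ on $Q\cap X$, then $Q$ meets the box $X\cap\{x_i=k\}$ by
convexity, and hence does so in a lattice point.

\emph{The windows have the half-plane property.} Fix $a\in\Z^n$ and let
$Y=a+\{0,1,2,3\}^n$. We may assume that $Y$ contains a point $\alpha$ of $Q$,
since otherwise $W_a\equiv0$. Call $w$ \emph{active} if $s_w<p$ somewhere on
$Y$. An inactive $w$ contributes the factor $1$ to $c$ throughout $Y$. Each
$s_w$ varies by at most $N$ on $Y$, so any two active vectors satisfy
\[
   s_w(\alpha)+s_{w'}(\alpha)\;\le\;2(p-1+N)\;<\;C_n .
\]
By \eqref{eq:separated}, the active vectors are pairwise compatible. Choose
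$\epsilon$ for them as above.

For each $i$ with $\epsilon_i=-1$, replace $z_i$ by $1/z_i$ in $W_a$ and
multiply by $z_i^3$. This replaces $\beta_i$ by $3-\beta_i$ in
\eqref{eq:window}. The resulting polynomial has the form
\[
   \sum_{\beta\in\{0,1,2,3\}^n}\ \prod_{w\text{ active}}
   \lambda\bigl(\sigma_w\pm\beta(\underline w)\bigr)\
   \prod_i\binom3{\beta_i}z_i^{\beta_i}
\]
with integers $\sigma_w$. It is obtained from the polynomial of
Proposition~\ref{prop:laminar}, with $V=E\times\{1,2,3\}$ and the sets
$\underline w\times\{1,2,3\}$, by identifying the three copies of each
variable. There are at most $4n-2\le2N$ active vectors, so that proposition
applies. By (F1), $W_a$ has the half-plane property.
\end{proof}

\subsection{Application to polymatroids}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Write $1_S$ for the indicator vector of $S$. We describe $Q(r)$ by the two
signed sets $\pm1_E$, which impose $x(E)=r(E)$, and by one signed set for each
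nonempty proper subset $S$. If $n\notin S$ we use $x(S)\le r(S)$, with normal
$1_S$. If $n\in S$ we use the equivalent inequality
$-x(E\setminus S)\le r(S)-r(E)$, with normal $-1_{E\setminus S}$. In both
cases the slack on $Q(r)$ is $r(S)-x(S)$.

The vectors $\pm1_E$ are compatible with all of these. The normals for $S$ and
$T$ are compatible unless $S$ and $T$ cross. If they do cross, then on $Q(r)$
the sum of the two slacks is
\[
   r(S)+r(T)-x(S\cap T)-x(S\cup T)
   \;\ge\;r(S)+r(T)-r(S\cap T)-r(S\cup T)\;\ge\;C_n .
\]
So Theorem~\ref{thm:general} gives a homogeneous polynomial $P$ with the
half-plane property and with Newton polytope $Q(r)$. Hence $r_P=r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
Part (a) is immediate from Theorem~\ref{thm:gap}. For (b), let $r$ be a
polymatroid and let $m\ge1$. By (a), $mr+C_n\psi=r_P$ for some homogeneous $P$
with the half-plane property. Polarize each variable $z_i$ of $P$ into a set
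$X_i$ of new variables. By (F2) and Theorem~\ref{thm:cosw}, the support of the
result is the set of bases of a matroid $M$ with the weak half-plane property.
It satisfies $\rk_M(\bigcup_{i\in S}X_i)=r_P(S)$. Therefore
$\sum_S\gamma_S\,(mr(S)+C_n\psi(S))\ge0$. Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{Application to polytopes with long edges}

\begin{lemma}\label{lem:edges}
Let $Q$ be a lattice polytope whose edges have length at least $C$. Let $s$
and $s'$ be affine functions with integer coefficients, each nonnegative on
$Q$ and vanishing on a nonempty face. If the two faces are disjoint, then
$s+s'\ge C$ on $Q$.
\end{lemma}

\begin{proof}
It is enough to check this at a vertex $v$. One of the functions, say $s$, is
positive at $v$. So $s$ decreases along some edge at $v$. That edge is $t$
times an integer vector with $t\ge C$, so $s$ decreases along it by at least
$C$. Hence $s(v)\ge C$.
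\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{thm:cosw}.

Assume (c). Since $Q$ is simple, the edge directions $e_i-e_j$ at a vertex $v$
are linearly independent. So the pairs $ij$ form a forest on $E$. If its
components have vertex sets $E_1,\ldots,E_l$, then the affine hull of $Q$ is
given by fixing $x(E_1),\ldots,x(E_l)$. In particular these sets do not depend
on $v$. Choose a root in each of them.

A facet through $v$ contains all but one of the edges of $Q$ at $v$. Let $S$
be the set of elements that the corresponding edge of the forest separates
from their root. Then $x(S)$ is constant on the facet and not on $Q$. The
facet determines $S$, because its affine hull determines the way in which one
of the $E_i$ is split in two. Thus each facet is given by an inequality with
normal $\pm1_S$ and integer right side. Two facets with a common vertex have
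sets $S$ that are disjoint or nested, since both come from one rooted forest.

Let $\mathcal W$ consist of these normals and the vectors $\pm1_{E_i}$. Any
two incompatible members belong to disjoint facets. So \eqref{eq:separated}
holds by Lemma~\ref{lem:edges}, and Theorem~\ref{thm:general} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeB}]
The normal fan of $Z$ is cut out by the hyperplanes $x_i=0$ and $x_i=\pm x_j$.
It refines the normal fan of $Q_0$, so it is also the normal fan of
$Q=Q_0+C_nZ$. Its rays are spanned by the signed sets. Two of these lie in a
common cone only if one is obtained from the other by setting some entries to
zero. So facets of $Q$ with incompatible normals are disjoint. Each edge of
$Q$ is the sum of an edge of $C_nZ$ and a face of $Q_0$, and therefore has
length at least $C_n$. Now apply Lemma~\ref{lem:edges} and
Theorem~\ref{thm:general}.
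\end{proof}

\section{Necessary condition: Quadratic exchange patterns}\label{sec:necessary}

Br\"and\'en \cite{Branden07} excluded the Fano matroid by means of identities
among the coefficients, which arise when a face of the Newton polytope is a
square. We shall obtain identities from the coefficients one step away from a
face that is a cube. These survive dilation.

Let $M$ be a matroid on $\{u,v,a_1,b_1,\ldots,a_k,b_k\}$. A \emph{transversal}
is a $k$-element set $T$ containing one element of each pair $\{a_l,b_l\}$. We
identify the transversals with the points of $\{0,1\}^k$.

\begin{theorem}\label{thm:quadratic}
Suppose that the bases of $M$ containing $u$ but not $v$ are exactly the sets
$T\cup\{u\}$ with $T$ a transversal, and that some basis contains neither $u$
nor $v$. If $m\cdot\rk_M$ has the weak half-plane property for some $m\ge1$,
then there is a real polynomial $t$ of degree at most $2$ in $k$ variables
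such that, for every transversal $T$,
\[
   t(T)>0\ \text{ if $T\cup\{v\}$ is a basis},\qquad
   t(T)=0\ \text{ otherwise}.
\]
\end{theorem}

\begin{proof}
Let $P=\sum_\alpha c(\alpha)z^\alpha$ be homogeneous with the half-plane
property and with $r_P=m\cdot\rk_M$. By (F4) we may assume that $c\ge0$. By
Theorem~\ref{thm:cosw}, the support consists of all lattice points of
$mQ(\rk_M)$. Define
\[
   t(T)\;=\;\frac{c\bigl(m1_T+(m-1)e_u+e_v\bigr)}{c\bigl(m1_T+me_u\bigr)} .
\]
If $T\cup\{v\}$ is a basis, the point in the numerator lies on the segment
joining $m1_{T\cup\{u\}}$ to $m1_{T\cup\{v\}}$, so $t(T)>0$. If not, that point
violates the inequality $x(T\cup\{v\})\le mk$, so $t(T)=0$. It remains to show
that $t$ has degree at most $2$.

Let $F$, $G$ and $R$ be the coefficients in $P$ of $z_u^mz_v^0$,
$z_u^{m-1}z_v^0$ and $z_u^{m-1}z_v^1$. They are homogeneous polynomials in the
other $2k$ variables. Clearly $F\not\equiv0$. Also $G\not\equiv0$, as we see by
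considering the segment from $m1_{T\cup\{u\}}$ to $m1_B$, where $B$ is a basis
avoiding $u$ and $v$. We may assume that $R\not\equiv0$, since otherwise $t=0$.

\emph{Step 1: $F$ is a product.} By the hypothesis on $M$, the polynomial $F$
is homogeneous of degree $m$ in each pair $(z_{a_l},z_{b_l})$. Let $\bar F(x)$
be obtained by setting $z_{a_l}=x_l$ and $z_{b_l}=1$. Every point of
$\Omega=\C\setminus(-\infty,0]$ is a quotient of two points of $H$, so $\bar F$
does not vanish on $\Omega^k$. For the same reason, its coefficient of $x_1^m$
does not vanish on $\Omega^{k-1}$. Dividing by that coefficient gives a monic
polynomial in $x_1$ whose zeros are real for all
$(x_2,\ldots,x_k)\in\Omega^{k-1}$. Its coefficients are real-valued and
holomorphic on $\Omega^{k-1}$, and hence constant. The same argument applies to
each variable. Thus
\[
   \bar F(x)\;=\;f_1(x_1)\cdots f_k(x_k),
\]
where each $f_l$ is real-rooted of degree $m$. Moreover $f_l(0)\ne0$, because
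$c(m1_T+me_u)>0$ for every $T$.

\emph{Step 2: orders of vanishing.} We claim that
\begin{equation}\label{eq:order}
   \ord_\xi R\;\ge\;\ord_\xi F-2\qquad\text{for all }\xi\in\R^{2k}.
\end{equation}
By (F1) and (F3), both $G/F$ and $R/G$ have nonnegative real part on $H^{2k}$.
Restrict them to the line $s\mapsto\ii\xi+sw$, where $w$ is a generic vector
with positive entries. A rational function of $s$ with nonnegative real part
on $H$ has at most a simple pole at $s=0$. So the order of vanishing at
$\ii\xi$ drops by at most one from $F$ to $G$, and by at most one from $G$ to
$R$. By homogeneity, the orders at $\ii\xi$ and at $\xi$ agree. This proves
\eqref{eq:order}.

Scaling each pair of variables by its own nonzero real number changes $F$ only
by a constant factor. So \eqref{eq:order} also holds for every such rescaling
of $R$. Let $R^0$ be the part of $R$ that has degree $m$ in each pair. It is a
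linear combination of these rescalings, and so it too satisfies
\eqref{eq:order}. Let $\bar R(x)$ be obtained from $R^0$ by setting
$z_{a_l}=x_l$ and $z_{b_l}=1$.

\emph{Step 3: partial fractions.} Since $\bar R$ has degree at most $m$ in each
variable, $\bar R/\bar F$ is a linear combination of products
$g_1(x_1)\cdots g_k(x_k)$. Here each $g_l$ is either $1$ or $(x_l-\tau)^{-j}$,
with $f_l(\tau)=0$ and $j\ge1$. We claim that no product with three or more
nonconstant factors occurs.

Suppose that one does, with factors $(x_l-\tau_l)^{-j_l}$ for $l=1,2,3$, say.
Fix $x_4,\ldots,x_k$ at generic real values. Then the Laurent expansion of
$\bar R/\bar F$ about $(\tau_1,\tau_2,\tau_3)$ contains the monomial
$\prod_{l\le3}(x_l-\tau_l)^{-j_l}$, which has total degree at most $-3$. On the
other hand, near this point $\bar F$ is a nonvanishing function times
$\prod_{l\le3}(x_l-\tau_l)^{\nu_l}$, where $\nu_l$ is the multiplicity of
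$\tau_l$ in $f_l$. By Step 2, $\bar R$ vanishes there to order at least
$\nu_1+\nu_2+\nu_3-2$. So every monomial in the expansion has total degree at
least $-2$, a contradiction.

Finally, $t(T)$ is the value of $\bar R/\bar F$ at the point with $x_l=\infty$
for $a_l\in T$ and $x_l=0$ for $b_l\in T$. By the claim, it is a sum of
functions that each depend on at most two of the $k$ coordinates of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S8}]
The matroid $S_8$ is represented over $GF(2)$ by
\[
\begin{array}{c}
\begin{array}{cccccccc}
 u & a_1 & b_1 & a_2 & b_2 & a_3 & b_3 & v\\ \hline
 1 & 0 & 1 & 0 & 1 & 0 & 1 & 0\\
 0 & 1 & 1 & 0 & 0 & 0 & 0 & 1\\
 0 & 0 & 0 & 1 & 1 & 0 & 0 & 1\\
 0 & 0 & 0 & 0 & 0 & 1 & 1 & 1
\end{array}
\end{array}
\]
The bases containing $u$ but not $v$ are the sets $T\cup\{u\}$, and
$\{a_1,b_1,a_2,a_3\}$ is a basis. So Theorem~\ref{thm:quadratic} applies with
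$k=3$. The set $T\cup\{v\}$ is a basis exactly when $T$ contains an odd number
of the $b_l$. Hence $t$ would be positive on the four odd vertices of
$\{0,1\}^3$ and zero on the four even ones. But a polynomial of degree at most
$2$ has the same sum over the odd vertices as over the even ones.
\end{proof}

\noindent{\bf Remarks.}
1. By (F1), if $m\cdot\rk_M$ has the weak half-plane property, then so does
$m\cdot\rk_{M'}$ for every minor $M'$ of $M$. So Theorem~\ref{thm:quadratic}
constrains every minor of the stated form, and Theorem~\ref{thm:S8} extends to
every matroid with an $S_8$-minor.

2. The polymatroids on $E$ with the weak half-plane property are closed under
addition, because polynomials can be multiplied. By
Corollary~\ref{cor:linear}(a), the convex cone that they generate is dense in
the cone of all real-valued polymatroids. A rational point of the generated
cone has a multiple with the weak half-plane property. So by
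Theorem~\ref{thm:S8}, this cone is not closed when $n=8$.

\section{Open questions}\label{sec:open}

\subsection{The size of the margin}

In our construction, the taper at one facet must be complete before the taper
at an incompatible facet begins. This is what determines $C_n$. We know of no
obstruction to a much smaller constant.

\begin{question}
Do Theorems~\ref{thm:gap} and \ref{thm:simple} hold with $C_n$ replaced by $1$,
or at least by a constant independent of $n$?
\end{question}

\subsection{Non-simple polytopes}

Theorems~\ref{thm:general} and \ref{thm:quadratic} leave a gap. The Fano
matroid has crossing facets that meet, so the first does not apply to its
multiples. It has too few elements for the second to give any information.

\begin{question}
Which polymatroids have a multiple with the weak half-plane property? Does the
Fano matroid?
\end{question}

\subsection{Unweighted generating polynomials}

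The matroids in the proof of Corollary~\ref{cor:linear}(b) carry highly
non-uniform weights.

\begin{question}
Does Corollary~\ref{cor:linear}(b) remain true if the inequality is assumed
only for matroids whose basis generating polynomial has the half-plane
property?
\end{question}

\end{document}
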